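\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Xg}{X_{\mathrm{good}}}
\newcommand{\Xs}{X_{\mathrm{sh}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Convexity up to codimension two]
{Tietze--Nakajima up to codimension two -- \\
local and global convexity for maps with exceptional values}
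\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For a closed connected subset of $\R^n$, convexity can be tested locally.
This was discovered by Tietze and by Nakajima in 1928 \cite{T1,N}.
Bjorndahl and Karshon \cite{BK} proved a version for maps.
They call a map convex if each pair of points is joined by a path
that is mapped monotonically onto a segment. They show that
a proper map from a connected Hausdorff space to a convex subset of $\R^n$
is convex, and open to its image, as soon as it has these two properties
near every point. Related principles appear in \cite{CDM,HNP,BOR1,BOR2,RS}.
Each of them imposes its local hypothesis at every point.

In this paper we allow local convexity, local openness, and properness
all to fail, in an arbitrary manner, over an exceptional set $E$ of values.
Suppose that the image of the map lies in no hyperplane, and that the points
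near which the map is convex and open form a connected dense set.
We show that if the $(n-2)$-dimensional Hausdorff measure of $E$ is zero,
then the closure of the image is convex, and the conclusion of \cite{BK}
holds away from $E$. If the map is proper, then the image itself is convex
and all the level sets are connected, including those over $E$.
What we really need is only that the segments that meet $E$ do not locally
separate the space of segments. So it is also enough, for instance,
to check the hypotheses over the countably many rational two-dimensional planes.
See Theorem~\ref{main}. The same argument gives a necessary and sufficient
condition for a proper map to have a full-dimensional convex image and
connected level sets, in which neither local convexity nor local openness
appears. See Theorem~\ref{criterion}.

The threshold is sharp: a set of finite $(n-2)$-dimensional measure
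need not be allowed. Among the closed sets that lie in countably many $C^2$
hypersurfaces we determine exactly which ones are allowed. They are those of
topological dimension at most $n-3$, whatever their Hausdorff measure.
Here $C^2$ cannot be weakened to $C^1$. See Theorem~\ref{sharp}.

Principles of this kind were designed to prove the
Atiyah--Guillemin--Sternberg convexity theorem \cite{A,GS}.
Ours applies to moment maps that are not proper, and to singular spaces
for which no local normal form is available; see section~\ref{sec:examples}.
In section~\ref{sec:earlier} we compare our results with earlier ones
and list the ideas that we have borrowed.

\section{Negligible sets}

Throughout, $n \geq 1$, a \emph{ball} is a non-empty open Euclidean ball,
$\calH^s$ is Hausdorff measure, and $\dim$ is topological dimension.
The empty set is connected and has dimension $-1$.
For $E \subset \R^n$, put
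$$ S(E) = \{ (a,b) \in \R^n \times \R^n \mid [a,b] \cap E \neq \emptyset \}. $$

\begin{Definition}
A subset $E$ of $\R^n$ is \emph{negligible} if, for all balls $A$ and $B$,
the set $(A \times B) \sm S(E)$ is non-empty and connected.
\end{Definition}

If $E$ is negligible, then the complement of $S(E)$ is dense.
A set with a connected dense subset is connected, so every subset of a
negligible set is negligible.

\begin{Lemma}[Patching] \label{patch}
Let $Z$ be a subset of a connected space $P$. Suppose that $P$ is covered
by open sets $O$ such that $Z \cap O$ is connected and dense in $O$.
Then $Z$ is connected and dense in $P$.
\end{Lemma}

\begin{proof}
Density is clear. Let $Z$ be the disjoint union of relatively open sets
$Z_1$ and $Z_2$. Each non-empty member $O$ of the covering meets exactly one
of them. Let $P_i$ be the union of the members that meet $Z_i$.
The open set $P_1 \cap P_2$ misses $Z$, so it is empty.
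Hence one of the sets $P_i$ is empty, and so is the corresponding $Z_i$.
\end{proof}

\begin{Lemma} \label{complement}
If $E$ is negligible and $D \subset \R^n$ is open and connected,
then $D \sm E$ is connected and dense in $D$.
\end{Lemma}

\begin{proof}
If $D$ is a ball, then $D \sm E$ is the image of $(D \times D) \sm S(E)$
under the first projection. The general case follows from Lemma~\ref{patch}.
\end{proof}

\begin{Proposition}[Tests for negligibility] \label{tests}
Let $n \geq 2$. Each of the following conditions implies that
a set $E \subset \R^n$ is negligible.
\begin{enumerate}
\item
The triples of points whose convex hull misses $E$ are dense in $(\R^n)^3$.
\item
$\calH^{n-2}(E) = 0$.
\item
$n \geq 3$, and $E$ is a countable union of purely $(n-2)$-unrectifiable
Borel sets of finite $\calH^{n-2}$ measure.
\item
$E$ is $\sigma$-compact, it lies in a countable union of embedded $C^2$
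hypersurfaces, and $\dim E \leq n-3$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof for condition (1)]
The set $Z = (A \times B) \sm S(E)$ is dense in $A \times B$.
If it is disconnected, it is therefore covered by two disjoint non-empty
open subsets $O_1$ and $O_2$ of $A \times B$.

Suppose that $(a,b) \in O_1$ and $(a,b') \in O_2$. After a small perturbation,
the convex hull of $a,b,b'$ misses $E$. Then $\{a\} \times [b,b']$ is a
connected subset of $Z$ that meets both $O_1$ and $O_2$, which is impossible.
So the projections $A_1, A_2$ of $O_1, O_2$ to $A$ are disjoint.
Likewise, their projections $B_1, B_2$ to $B$ are disjoint.
Then the non-empty open set $A_1 \times B_2$ misses $O_1 \cup O_2$,
contrary to the density of $Z$.
\end{proof}

\begin{proof}[Proof for conditions (2) and (3)]
If $n=2$ then $E$ is empty, so let $n \geq 3$.
For almost every two-dimensional linear subspace $L$, the orthogonal projection
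of $E$ to $L^\perp$ has measure zero. Under (2) this is clear, and under (3)
it is the Besicovitch--Federer projection theorem \cite[Theorem~18.1]{M}.
For such $L$, a dense set of translates of $L$ misses $E$.
Every triple of points can be perturbed into such a translate, so (1) holds.
\end{proof}

\begin{proof}[Proof for condition (4)]
We use four facts about subsets of Euclidean spaces
\cite[Chapters III, IV, and VII]{HW}.
A countable union of compact sets of dimension $\leq d$ has dimension $\leq d$
(the sum theorem). Taking the product with $\R^k$ raises the dimension
by at most $k$. A set of zero $\calH^{d+1}$ measure has dimension $\leq d$.
Finally, removing a set of dimension $\leq d-2$ from a non-empty connected open
subset of $\R^d$ leaves a non-empty connected set.

So it is enough to show that $\dim S(E) \leq 2n-2$.
The set $S(E')$ is closed whenever $E'$ is compact. By the sum theorem we may
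thus assume that $E$ is compact and lies in a single $C^2$ hypersurface $M$.
Define
$$ F \colon M \times \R^n \times \R \to \R^{2n}, \qquad
   F(e,v,t) = \big(e - tv, \ e + (1-t)v\big). $$
Then $S(E) = F(Q)$, where $Q = E \times \R^n \times [0,1]$ is closed and
has dimension at most $2n-2$.

The condition $v \in T_eM$ defines a closed $C^1$ submanifold $N$
of the domain of $F$, of dimension $2n-1$.
Let $P_1$ be the complement of $N$, let $P_2$ be the set of points of $N$
at which $F|_N$ is an immersion, and let $P_3 = N \sm P_2$.
These three sets are locally closed, hence $\sigma$-compact.

A vector $(\dot e, \dot v, \dot t)$ is in the kernel of $dF$ exactly if
$\dot v = 0$ and $\dot e = \dot t v$. So $F$ is an immersion on $P_1$.
Thus $F|_{P_1}$ and $F|_{P_2}$ are locally injective, and $Q \cap (P_1 \cup P_2)$
is a countable union of compact sets on each of which $F$ is an embedding.
Their images have dimension $\leq 2n-2$.
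On $P_3$ the Jacobian of $F|_N$ vanishes, so $\calH^{2n-1}(F(P_3)) = 0$
by the area formula. Hence the $\sigma$-compact set $F(Q \cap P_3)$ also has
dimension $\leq 2n-2$. The sum theorem completes the proof.
\end{proof}

\begin{Example}
By (1), the complement of the union of all the two-dimensional affine planes
spanned by rational points is negligible. For $n \geq 3$ it has full measure,
so there exist compact negligible sets of positive volume.
\end{Example}

\section{Local and global convexity away from an exceptional set}

In the rest of the paper, $X$ is a non-empty Hausdorff space,
$\calT$ is a convex subset of $\R^n$, and $\Psi \colon X \to \calT$
is a continuous map. Interiors are taken in $\R^n$.
A map is \emph{proper} if compact sets have compact preimages.

We use the terminology of \cite{BK}.
A path $\sigma$ in $\R^n$ is \emph{monotone straight} if
$\sigma(t_2) \in [\sigma(t_1),\sigma(t_3)]$ whenever $t_1 \leq t_2 \leq t_3$.
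A continuous map to $\R^n$ is \emph{convex} if each pair of points
of its domain is joined by a path whose image path is monotone straight.
A convex map has a path connected domain, path connected level sets,
and a convex image.

\begin{Definition}
A non-empty open set $U \subset X$ is \emph{good} if
$\Psi|_U \colon U \to \Psi(U)$ is convex and open.
We denote the union of the good sets by $\Xg$.

A point $w \in \calT$ is \emph{ordinary} if it lies in a ball $B$
such that $\Psi\inv(B) \subset \Xg$ and such that
$\Psi \colon \Psi\inv(B) \to B \cap \calT$ is proper.
The remaining points of $\calT$ form the \emph{exceptional set} of $\Psi$.
\end{Definition}

The exceptional set is closed in $\calT$. If $\Psi$ is proper, then it is
a closed map, and its exceptional set is simply $\Psi(X \sm \Xg)$.
Here is our main result.

\begin{Theorem}[Convexity away from a negligible set implies global convexity]
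\label{main}
Let $X$ be a Hausdorff space, let $\calT \subset \R^n$ be convex,
and let $\Psi \colon X \to \calT$ be a continuous map whose image
lies in no affine hyperplane. Let $E$ be its exceptional set,
and let $C$ be the closure of $\Psi(X)$ in $\calT$.
Suppose that $\Xg$ is connected and dense, and that $E \cap \Int \calT$
is negligible. Then the following hold.
\begin{enumerate}
\item[(a)]
The set $C$ is convex, and every open convex subset of $\R^n$
has a connected preimage.
\item[(b)]
The map $\Psi \colon X \sm \Psi\inv(E) \to C \sm E$ is surjective and open.
If $[\Psi(x_0),\Psi(x_1)]$ misses $E$, then $x_0$ and $x_1$
are joined by a path $\gamma$ such that $\Psi \circ \gamma$ is monotone straight.
\item[(c)]
If $\Psi \colon X \to \calT$ is proper, then $\Psi(X) = C$,
the map $\Psi \colon \Xg \to C$ is open, and every connected subset of $C$
has a connected preimage. In particular, all the level sets are connected.
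\end{enumerate}
\end{Theorem}

\begin{Remark}
For a non-constant map, the assumption about hyperplanes is a normalization:
replace $\R^n$ by the affine hull of the image, and test negligibility there.
The main theorem of \cite{BK} is then part (b) with $E = \emptyset$.
The assumption on $\Xg$ takes the place of the connectedness of $X$.
It holds, for example, if $X$ is a connected manifold
and $\dim (X \sm \Xg) \leq \dim X - 2$.
\end{Remark}

Our proof uses only a small part of the local convexity, which we now isolate.

\begin{Definition}
A \emph{piece} over a ball $B$ is a non-empty subset $V$ of $\Psi\inv(B)$
that is open and closed in $\Psi\inv(B)$.
It is a \emph{sheet} if $\Psi|_V \colon V \to B$ is a surjective quotient map
with connected level sets. We denote by $\Xs$ the union of all the sheets,
over all balls.

A point $w$ is \emph{admissible} if it lies in a ball $B$ such that $\Psi\inv(B)$
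is the disjoint union of a (possibly empty) family of pieces over $B$,
each of which either is a sheet or is mapped into a closed half-space
whose boundary contains $w$.
\end{Definition}

The half-space may depend on the piece. If $\Psi$ is proper, then
the word ``quotient'' in the definition of a sheet is redundant,
because $\Psi$ is closed.

\begin{Theorem}[A criterion without local convexity or openness]
\label{criterion}
Suppose that $\Psi \colon X \to \calT$ is proper.
Then the following are equivalent.
\begin{enumerate}
\item
The image of $\Psi$ is convex and has non-empty interior,
and the level sets of $\Psi$ are connected.
\item
The set $\Xs$ is connected and meets every piece, and the points of $\Int \calT$
that are not admissible form a negligible set.
\end{enumerate}
\end{Theorem}

\begin{Remark} \label{subsets}
For inclusion maps, Theorem~\ref{criterion} says the following.
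Let $X \subset \R^n$ be the closure of a connected open set. Suppose that,
for all boundary points $w$ outside a negligible set, a neighbourhood of $w$
in $X$ lies on one side of a hyperplane through $w$. Then $X$ is convex.
\end{Remark}

To say how far these results can go, we make one more definition.

\begin{Definition}
A closed set $E \subset \R^n$ is \emph{removable} if the following is true
for all $X$ and $\calT$. Whenever $\Psi \colon X \to \calT$ is proper,
its image lies in no affine hyperplane, $\Xg$ is connected and dense,
and $\Psi(X \sm \Xg) \subset E$, the image of $\Psi$ is convex
and its level sets are connected.
\end{Definition}

By Theorem~\ref{main}, closed negligible sets are removable.

\begin{Theorem}[Sharpness] \label{sharp} \
\begin{enumerate}
\item
Let $n \geq 2$, and let $E \subset \R^n$ be a closed set that lies in
a countable union of embedded $C^2$ hypersurfaces. Then
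$$ E \text{ is removable} \iff E \text{ is negligible} \iff \dim E \leq n-3. $$
\item
For every $n \geq 3$, some $C^1$ hypersurface in $\R^n$ contains
a compact set of dimension zero that is not removable.
\end{enumerate}
\end{Theorem}

We prove Theorems~\ref{main} and~\ref{criterion} in section~\ref{sec:proof},
and Theorem~\ref{sharp} in section~\ref{sec:examples}.

\section{Preimages of neighbourhoods of ordinary points}

We begin with standard facts from point-set topology.

\begin{Lemma} \label{standard} \
\begin{enumerate}
\item
Let $p \colon P \to Q$ be a surjective quotient map with connected level sets,
and let $Q' \subset Q$ be connected. If $Q'$ is open, or if $p$ is an open map
or a closed map, then $p\inv(Q')$ is connected.
\item
If $\Psi \colon X \to \calT$ is proper, then it is closed.
So an open set that contains $\Psi\inv(w)$, where $w \in \calT$,
contains $\Psi\inv(B)$ for every small ball $B$ about $w$.
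\item
If $\Psi$ is proper and every ball has a connected preimage,
then the level sets of $\Psi$ are connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) In each case $p\inv(Q') \to Q'$ is a quotient map. An open and closed
subset of $p\inv(Q')$ is a union of level sets, so its image is open and closed
in $Q'$, so it is empty or is all of $p\inv(Q')$.

(2) Let $A \subset X$ be closed, and let $w_k \in \Psi(A)$ converge to
$w \in \calT$. Put $K = \{w,w_1,w_2,\ldots\}$. The compact set
$\Psi(A \cap \Psi\inv(K))$ contains every $w_k$, so it contains $w$.

(3) If a level set splits into two disjoint non-empty compact sets,
enclose them in disjoint open sets and apply (2).
\end{proof}

Let $U$ and $U'$ be good sets, and let $x \in U \cap U'$.
The set $\Psi(U \cap U')$ is open in both $\Psi(U)$ and $\Psi(U')$.
So, for every small ball $B$ about $\Psi(x)$,
\begin{equation} \label{germs}
\Psi(U) \cap B = \Psi(U \cap U') \cap B = \Psi(U') \cap B.
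\end{equation}
Also, the intersection of a good set with the preimage of a ball
is good or empty.

Part (1) of the next lemma and its proof are from \cite[\S 4]{BK}.

\begin{Lemma}[Structure near an ordinary point] \label{local}
Let $w$ be an ordinary point.
\begin{enumerate}
\item
For every sufficiently small ball $B$ about $w$, the set $\Psi\inv(B)$ is
a disjoint union of finitely many good sets, each of which meets $\Psi\inv(w)$.
\item
The point $w$ is admissible.
\item
If $x \in \Psi\inv(w)$ lies in a good set $U$ with $w \in \Int \Psi(U)$,
then $x \in \Xs$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The level set $F = \Psi\inv(w)$ is compact. Cover it by finitely many good sets
$U_i$, each of which meets $F$. Form a graph on the indices by joining $i$
to $j$ when $U_i \cap U_j \cap F \neq \emptyset$.
For each component $c$ of the graph, let $F_c = \bigcup_{i \in c} U_i \cap F$.
These sets partition $F$ and are open in $F$, so they are compact.
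Choose disjoint open sets $O_c \supset F_c$ in $X$.

Let $B$ be a ball about $w$ so small that \eqref{germs} holds
for all pairs $U_i, U_j$ with $i$ joined to $j$, and that
$\Psi\inv(B) \subset (\bigcup U_i) \cap (\bigcup O_c)$.
The latter is possible by Lemma~\ref{standard}(2), applied over a neighbourhood
of $w$. The sets $U_i' = U_i \cap \Psi\inv(B)$ are good, hence connected,
so $U_i' \subset O_c$ for $i \in c$.
Thus the open sets $V_c = \bigcup_{i \in c} U_i'$ partition $\Psi\inv(B)$.

By \eqref{germs}, the sets $U_i'$ with $i \in c$ all have the same image $W_c$.
So $\Psi \colon V_c \to W_c$ is open.
Also by \eqref{germs}, every level set of this map meets $U_i' \cap U_j'$
whenever $i,j \in c$ are joined. So these level sets are path connected.
Given $x_0 \in U_i' \subset V_c$ and $x_1 \in V_c$, travel from $x_0$ in $U_i'$
over a monotone straight path to a point of the level set of $x_1$,
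and then travel to $x_1$ within that level set of $\Psi|_{V_c}$.
This shows that $V_c$ is good, and proves (1).

Now take a ball $B' \subset B$ about $w$ that lies in each $W_c$
for which $w \in \Int W_c$. For these $c$, the set $V_c \cap \Psi\inv(B')$
is a sheet. For the other $c$, the convex set $W_c$ has a supporting
hyperplane at $w$. This proves (2). In (3), if $x \in V_c$,
then $w \in \Int W_c$ by \eqref{germs}, so $x$ lies in a sheet.
\end{proof}

\section{Lifting segments to the space of sheets}

Every piece is open in $X$ and is a union of connected components of level sets
of $\Psi$. A sheet over $B$ contains exactly one such component
over each point of $B$.
Let $Y$ be the set of the components that lie in sheets,
and give it the quotient topology from the natural map $q \colon \Xs \to Y$.
Let $\pi \colon Y \to \R^n$ be the continuous map with
$\pi \circ q = \Psi|_{\Xs}$.

If $V$ is a piece over $B$, then the set
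$$ Y_V = q(V \cap \Xs) $$
is open and closed in $\pi\inv(B)$. If $V$ is a sheet, then
$\pi \colon Y_V \to B$ is a bijection, and it is a homeomorphism because
$\Psi|_V$ is a quotient map. So $\pi$ is a local homeomorphism,
and $\pi(Y) \subset \Int \calT$.

The space $Y$ is Hausdorff. Indeed, let $y \neq y'$ have the same image,
and let $V$ be a sheet over $B$ with $y \in Y_V$. Then the open sets
$Y_V$ and $\pi\inv(B) \sm Y_V$ separate $y$ from $y'$.

Let $J \subset Y \times Y$ be the set of pairs $(y,y')$ for which there is
a path $\gamma \colon [0,1] \to Y$ from $y$ to $y'$ with
$$ \pi(\gamma(t)) = (1-t)\pi(y) + t\pi(y'). $$
We call $\gamma$ a \emph{lifted segment}.

\begin{Lemma} \label{open}
The set $J$ is open in $Y \times Y$.
\end{Lemma}

\begin{proof}
Let $K$ be the image of a lifted segment from $y$ to $y'$.
Then $\pi$ is injective on $K$. (If $\pi(y) = \pi(y')$, then $K$ is a point,
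because the level sets of $\pi$ are discrete.)
Because $\pi$ is locally injective, the pairs of distinct points with the same
image form a closed subset of $Y \times Y$. This subset misses the compact set
$K \times K$, so it misses $O \times O$ for some open set $O \supset K$.
Then $\pi|_O$ is a homeomorphism onto an open set.
For pairs near $(y,y')$, the segment between the images lies in $\pi(O)$,
and we lift it by $(\pi|_O)\inv$.
\end{proof}

\begin{Lemma}[Limits of lifted segments] \label{closed}
Let $(y,y')$ lie in the closure of $J$. If every point of
$[\pi(y),\pi(y')]$ is admissible, then $(y,y') \in J$.
\end{Lemma}

\begin{proof}
Choose lifted segments $\gamma_k$ with $\gamma_k(0) \to y$ and
$\gamma_k(1) \to y'$. The paths $\sigma_k = \pi \circ \gamma_k$ converge
uniformly to $\sigma(t) = (1-t)\pi(y) + t\pi(y')$. Let
$$ I = \{ t \in [0,1] \mid \gamma_k(t) \text{ converges in } Y \}. $$
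This set contains $0$ and $1$. Because $Y$ is Hausdorff,
$\gamma(t) = \lim \gamma_k(t)$ is well defined for $t \in I$.

Fix $t_0 \in [0,1]$, and put $w = \sigma(t_0)$. Take a ball $B$ and a family
of pieces as in the definition of admissibility of $w$.
Choose an interval $I_0 \ni t_0$, open in $[0,1]$, with
$\sigma(\ol{I_0}) \subset B$. We claim that if $I_0$ meets $I$,
then $I_0 \subset I$ and $\gamma$ is continuous on $I_0$.

Let $t_1 \in I_0 \cap I$, and let $V$ be the piece in the family
with $\gamma(t_1) \in Y_V$. For large $k$, the connected set $\gamma_k(I_0)$
lies in $\pi\inv(B)$ and meets $Y_V$, so
$$ \gamma_k(I_0) \subset Y_V. $$
If $V$ is a sheet, then $\gamma_k = (\pi|_{Y_V})\inv \circ \sigma_k$ on $I_0$,
and the claim follows.

Otherwise there is a non-constant affine function $\ell$ with $\ell(w) = 0$
and $\ell \geq 0$ on $\Psi(V)$. Because $\pi(Y_V)$ is open,
$$ \ell > 0 \quad \text{on} \quad \pi(Y_V). $$
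On $I_0$, the affine function $\ell \circ \sigma = \lim \ell \circ \sigma_k$
is non-negative. It vanishes at $t_0$ and is positive at $t_1$.
So $t_0$ must be $0$ or $1$. But then $t_0 \in I$, and $\gamma(t_0) \in Y_V$
because $Y_V$ is closed in $\pi\inv(B)$. This gives $\ell(w) > 0$,
a contradiction. The claim is proved.

By the claim, $I$ is open and closed. So $I = [0,1]$,
and $\gamma$ is a lifted segment from $y$ to $y'$.
\end{proof}

\begin{Proposition} \label{core}
Suppose that $\Xs$ is non-empty and connected, and that the set $N$
of points of $\Int \calT$ that are not admissible is negligible.
Then the closure of $\Psi(\Xs)$ in $\R^n$ is convex, and
$\Xs \cap \Psi\inv(D)$ is connected for every open convex set $D \subset \R^n$.
\end{Proposition}

\begin{proof}
Consider the set
$$ Z = \{ (y,y') \in Y \times Y \mid [\pi(y),\pi(y')] \cap N = \emptyset \}. $$
If $V$ and $V'$ are sheets over $A$ and $B$, then $\pi \times \pi$ identifies
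$Y_V \times Y_{V'}$ with $A \times B$, and it identifies the intersection of
this set with $Z$ with $(A \times B) \sm S(N)$. The space $Y \times Y$
is connected. By Lemma~\ref{patch}, $Z$ is connected and dense in it.

Segments between points of $\pi(Y)$ lie in $\Int \calT$.
So, by Lemmas~\ref{open} and~\ref{closed}, $J \cap Z$ is open and closed in $Z$.
It contains $(y,y)$ whenever $\pi(y) \notin N$, and such $y$ exist by
Lemma~\ref{complement}. Hence $Z \subset J$, and \emph{$J$ is dense in
$Y \times Y$}.

It follows that the closure of $\pi(Y) = \Psi(\Xs)$ is convex.
Next, let $y,y' \in \pi\inv(D)$. Choose connected open neighbourhoods of $y$
and of $y'$ in $\pi\inv(D)$. Some lifted segment joins these neighbourhoods,
and it lies in $\pi\inv(D)$ because $D$ is convex.
So $\pi\inv(D)$ is connected. By Lemma~\ref{standard}(1),
so is $q\inv(\pi\inv(D)) = \Xs \cap \Psi\inv(D)$.
\end{proof}

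\section{Proof that convexity away from a negligible set implies global convexity}
\label{sec:proof}

\begin{Lemma} \label{dense}
Under the assumptions of Theorem~\ref{main}, the set $\Xs$ is connected
and dense in $X$.
\end{Lemma}

\begin{proof}
A convex set has the same affine hull as any of its non-empty relatively open
subsets. By \eqref{germs}, the images of two overlapping good sets thus have
the same affine hull. Because $\Xg$ is connected, this hull is the same
for all good sets. Because $\Xg$ is dense, it contains $\Psi(X)$,
so it is $\R^n$. Hence the image of every good set has non-empty interior.

Let $X^*$ be the set of points $x$ that lie in a good set $U$
with $\Psi(x) \in \Int \Psi(U) \sm E$. By \eqref{germs}, this condition does not
depend on the choice of $U$. So, for every good set $U$,
$$ X^* \cap U = U \cap \Psi\inv \big( \Int \Psi(U) \sm E \big). $$
We have $\Int \Psi(U) \subset \Int \calT$. By Lemma~\ref{complement},
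$\Int \Psi(U) \sm E$ is therefore connected and is dense in
the convex set $\Psi(U)$.
The map $U \to \Psi(U)$ is open and has connected level sets,
so $X^* \cap U$ is dense in $U$ and, by Lemma~\ref{standard}(1), connected.
By Lemma~\ref{patch}, $X^*$ is connected and dense in $\Xg$, hence dense in $X$.
By Lemma~\ref{local}(3), $X^* \subset \Xs$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemma~\ref{local}(2), the points of $\Int \calT$ that are not admissible
lie in $E \cap \Int \calT$. By Lemma~\ref{dense}, we can apply
Proposition~\ref{core}. Because $\Xs$ is dense,
$C = \ol{\Psi(\Xs)} \cap \calT$, which is convex. If $D$ is open and convex,
then $\Psi\inv(D)$ has the connected dense subset $\Xs \cap \Psi\inv(D)$.

(b) Let $w \in C \sm E$, and let $B$ be a small ball about $w$.
By (a), the non-empty set $\Psi\inv(B)$ is connected.
By Lemma~\ref{local}(1), it is a good set.
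Its image is dense in $C \cap B$, and is closed in $\calT \cap B$
because $\Psi$ is proper over $\calT \cap B$. So the map
\begin{equation} \label{over ball}
\Psi \colon \Psi\inv(B) \to C \cap B
\quad \text{is surjective, convex, and open.}
\end{equation}
This gives the first assertion.

If $[\Psi(x_0),\Psi(x_1)]$ misses $E$, then it lies in $C \sm E$.
Divide it into finitely many consecutive segments, each contained in a ball
that satisfies \eqref{over ball}. Choose a point over each division point,
beginning with $x_0$ and ending with $x_1$. Join consecutive points
by means of \eqref{over ball}, and concatenate these paths.

(c) By (a) and Lemma~\ref{standard}(2,3), $\Psi$ is a closed map onto $C$
with connected level sets. By Lemma~\ref{standard}(1),
connected subsets of $C$ have connected preimages.

It remains to show that the image $W$ of a good set $U$ is open in $C$.
Let $x \in U$ and $w = \Psi(x)$. The set $\Psi\inv(w) \sm U$ is compact,
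so there are disjoint open sets $O$ and $O'$ with $x \in O \subset U$
and $\Psi\inv(w) \sm U \subset O'$. Choose a ball $B$ about $w$ such that
$\Psi\inv(B) \subset U \cup O'$ and $W \cap B \subset \Psi(O)$.
Then $\ol{O} \cap \Psi\inv(B) \subset U$. Hence
$W \cap B = \Psi(\ol{O}) \cap B$, and this set is closed in $C \cap B$.

By Lemma~\ref{complement}, the set $R = (B \cap \Int C) \sm E$
is connected and is dense in $C \cap B$.
We have just seen that $W \cap R$ is closed in $R$. It is open in $R$ by (b).
It is non-empty because $B \cap \Int W$ is a non-empty open subset of $\Int C$.
So $R \subset W$, and, taking closures in $C \cap B$,
we get $C \cap B \subset W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assume (2). The preimage of a ball is a piece whenever it is non-empty,
so it then meets $\Xs$. Thus $\Xs \neq \emptyset$, and the open set $\Psi(\Xs)$
is dense in $\Psi(X)$. Because $\Psi$ is closed,
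$\Psi(X) = \ol{\Psi(\Xs)} \cap \calT$, which is convex by Proposition~\ref{core}.
If the preimage of a ball $B$ were disconnected, it would be the union of two
disjoint pieces. Both would meet $\Xs$, contrary to the connectedness of
$\Xs \cap \Psi\inv(B)$. Now Lemma~\ref{standard}(3) gives (1).

Assume (1). The set $C = \Psi(X)$ is closed in $\calT$.
By Lemma~\ref{standard}, convex sets have connected preimages.
So the only possible piece over $B$ is $\Psi\inv(B)$,
and it is a sheet exactly if $B \subset C$.
Hence $\Xs = \Psi\inv(\Int C)$, which is connected and meets every piece.
A point of $\Int \calT$ lies in a ball that misses $C$, or in a ball contained
in $C$, or on a supporting hyperplane of $C$. In each case it is admissible.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{Example}
Let $n \geq 2$ and $Q = [0,1]^{n-2}$, and identify $\R^n$ with
$\C \times \R^{n-2}$. Consider the following maps from compact spaces:
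\begin{enumerate}
\item[(i)]
the inclusion of
$\{ re^{i\theta} \mid 0 \leq r \leq 1, \ 0 \leq \theta \leq 3\pi/2 \} \times Q$;
\item[(ii)]
the map $(z,u) \mapsto (z^2,u)$ on $\{ |z| \leq 1 \} \times Q$;
\item[(iii)]
the map $(r,\theta,u) \mapsto (re^{i\theta},u)$ on
$[0,1] \times [0,3\pi/2] \times Q$.
\end{enumerate}
In each case $\Xg$ is connected and dense, and the exceptional set lies in
$\{0\} \times Q$, whose $\calH^{n-2}$ measure is finite.
What fails there is, respectively, the local convexity of the image,
the connectedness of the level sets of local restrictions, and local openness.
In (i) and (iii) the image is not convex, and in (ii) there are disconnected
level sets. So the threshold $\calH^{n-2}(E) = 0$ is sharp for each of these
three local properties separately.
\end{Example}

\begin{Example}
Let $n \geq 3$, so that $\{0\}$ is negligible.
The inclusion of the double cone $\{ x_1^2 + \cdots + x_{n-1}^2 \leq x_n^2 \}$
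shows that in Theorem~\ref{main} it is not enough for $X$ to be connected
and $\Xg$ to be dense.

Next, let $X \subset \R^n \times \R$ be the closure of the graph of
$\sin(1/\|w\|)$ over $0 < \|w\| \leq 1$, and let $\Psi$ be the projection
to $\R^n$. Theorem~\ref{main}(c) applies, but $X$ is not path connected
and $\Psi$ is not open to its image. So part (b) does not extend over $E$,
even for proper maps.
\end{Example}

We now construct a branched double covering over every set that is too large.

\begin{proof}[Proof of part (1) of Theorem~\ref{sharp}]
By Proposition~\ref{tests} and Theorem~\ref{main}, we only need to show that
if $\dim E \geq n-2$ then $E$ is not removable.

The set $E$ is a countable union of compact sets, each of which lies,
in suitable linear coordinates, in the graph of a continuous function
$g \colon \R^{n-1} \to \R$. By the sum theorem, one of them has dimension
$\geq n-2$. Write it as the graph of $g$ over a compact set $F \subset \R^{n-1}$.

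We arrange that $D \sm F$ is disconnected for some ball $D \subset \R^{n-1}$.
If $F$ has an interior point, replace $F$ by a small sphere that it contains.
Otherwise, use the theorem of Frankl and Alexandroff \cite{Fr,Al}:
a compact subset of $\R^m$ of dimension $m-1$ disconnects some connected open
subset of $\R^m$. Here $F$ has empty interior, so its dimension is exactly $n-2$
and the theorem applies. By Lemma~\ref{patch}, $F$ then disconnects some ball.

Let $D_1$ be a component of $D \sm F$, let $D_2 = D \sm \ol{D_1}$,
and let $F' = D \cap \partial D_1$. The sets $D_1$ and $D_2$ are open
and non-empty, and $F'$ is a non-empty nowhere dense subset of $F$.
Define $u \colon D \to \R$ to be $\operatorname{dist}(\cdot,F')$ on $D_1$
and $-\operatorname{dist}(\cdot,F')$ elsewhere. This function is continuous,
and its zero set is $F'$. Put $\calT = D \times \R$, and define
\begin{gather*}
h \colon \calT \to \C, \qquad h(x,z) = u(x) + i\,(z - g(x)), \\
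X = \{ (w,\zeta) \in \calT \times \C \mid \zeta^2 = h(w) \},
\qquad \Psi(w,\zeta) = w .
\end{gather*}
Then $\Psi \colon X \to \calT$ is proper and surjective.
The zero set of $h$ is nowhere dense and lies in $E$.
Over its complement $\calT'$, the map $\Psi$ is a two-sheeted covering.
So $X' = \Psi\inv(\calT')$ is dense in $X$ and is contained in $\Xg$.

The set $\calT'$ is connected, because the regions above and below the graph
of $g$, together with a vertical line through $D_1$,
form a connected dense subset. Choose $x_1 \in D_1$ and $x_2 \in D_2$,
and consider the loop that bounds
$$ \{ (x, g(x)+s) \mid x \in [x_1,x_2], \ -1 \leq s \leq 1 \}. $$
On its four sides, $h$ takes values in the open right, upper, left, and lower
half-planes, in turn. So $h$ winds once around the origin, and the loop
exchanges the two square roots. Hence $X'$ is connected, and so is $\Xg$.
But the level sets over $\calT'$ consist of two points.
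\end{proof}

For part (2) we need a non-convex $C^1$ function that is locally convex
outside a totally disconnected compact set.
A Lipschitz function on the plane with this property is due to
Pokorn\'y \cite{P}; see \cite{PR,RII} for further constructions of this kind.
We give a proof of the version that we need.

\begin{proof}[Proof of part (2) of Theorem~\ref{sharp}]
Let $m = n-1$. Cover the torus $\R^m/\Z^m$ by finitely many balls
of radius $1/4$, with centres $c_j$ and boundary spheres $S_j$.
Let $\Sigma \subset \R^m$ be the preimage of $\bigcup S_j$.
Every connected subset of $\R^m \sm \Sigma$ has diameter at most $1/2$.

First we find a smooth $\Z^m$-periodic function $P$ with
\begin{equation} \label{periodic}
\Hess P \geq \mathrm{Id} \quad \text{on } \Sigma .
\end{equation}
Start with $P_0 = 0$. Suppose that $P_{j-1}$ is a smooth function on the torus
whose Hessian is positive definite at all points of
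$S_1 \cup \cdots \cup S_{j-1}$.
Let $K$ be the compact set of points of $S_j$ where it is not.
Near $S_j$, put $\rho(x) = \|x-c_j\|^2 - 1/16$.
Choose a smooth function $\chi$ that equals $1$ on $K$ and whose support lies
in the domain of $\rho$ and misses the earlier spheres.
By compactness, there is $a > 0$ such that
$H = \Hess P_{j-1} + 2a\chi^2 \,\mathrm{Id}$ is positive definite
at all points of $S_j$. Put
$$ P_j = P_{j-1} + \chi^2 (a\rho + b\rho^2), \qquad b > 0. $$
At a point of $S_j$, for $v \in \R^m$ and $s = \chi \, d\rho(v)$, we have
$$ \Hess P_j (v,v) = H(v,v) + 4a \, d\chi(v) \, s + 2bs^2
   \geq H(v,v) - \frac{2a^2}{b} \, d\chi(v)^2 . $$
For large $b$, the Hessian of $P_j$ is thus positive definite
at all points of $S_1 \cup \cdots \cup S_j$. A large multiple of the last
of these functions satisfies \eqref{periodic}.

For a smooth function $f$ on $\R^m$, let $N(f)$ be the closed set where
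$\Hess f$ is not positive definite. Fix a unit vector $e$.
Choose a smooth function $f_0$ that equals $\|x\|^2$ outside a compact set
and satisfies $f_0(0) \geq \frac12 (f_0(e) + f_0(-e)) + 1$.
Choose a bounded open set $O_0 \supset N(f_0)$.

Suppose that we have $f_k$ and a bounded open set $O_k \supset N(f_k)$.
Choose a smooth function $\chi \geq 0$ that has compact support in $O_k$
and is positive on $N(f_k)$. Choose $a > 0$ such that
$\Hess f_k + a\chi \,\mathrm{Id}$ is positive definite on the support of $\chi$.
Put
$$ f_{k+1}(x) = f_k(x) + a r^2 \chi(x) P(x/r). $$
As $r \to 0$, we have $\| f_{k+1} - f_k \|_{C^1} = O(r)$ and, uniformly in $x$,
$$ \Hess f_{k+1}(x) = \Hess f_k(x) + a \chi(x) (\Hess P)(x/r) + O(r). $$
By \eqref{periodic}, we can fix $0 < r \leq 2^{-k}$ such that
$\| f_{k+1} - f_k \|_{C^1} \leq 2^{-k-3}$ and
$N(f_{k+1}) \subset O_k \sm r\Sigma$.
Choose an open set $O_{k+1} \supset N(f_{k+1})$ whose closure lies
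in $O_k \sm r\Sigma$.

The functions $f_k$ converge to a $C^1$ function $f$.
It is not convex, because $|f - f_0| \leq 1/4$.
The compact set $F = \bigcap \ol{O_k}$ is totally disconnected,
because connected subsets of $\ol{O_{k+1}}$ have diameter at most $2^{-k}$.
Outside $\ol{O_k}$ we have $f = f_k$, so $f$ is locally convex outside $F$.
In particular, $F$ is not empty.

Let $E$ be the graph of $f$ over $F$. It is compact and totally disconnected,
so $\dim E = 0$. Let $X$ be the epigraph of $f$. Its inclusion into $\R^n$
is proper. The set $\Xg$ contains $X \sm E$, and therefore contains
the interior of $X$, which is connected and dense.
Since $X$ is not convex, $E$ is not removable.
\end{proof}

We turn to symplectic geometry. Let $T$ be a torus of dimension $n$,
and identify the dual $\ft^*$ of its Lie algebra with $\R^n$.

\begin{Theorem} \label{moment}
Let $T$ act effectively on a connected symplectic manifold $M$,
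with a moment map $\Phi$ that takes values in a convex set $\calT \subset \ft^*$.
\begin{enumerate}
\item
Let $E$ be the set of points of $\calT$ that have no neighbourhood in $\calT$
over which $\Phi$ is proper. Suppose that $E \cap \Int \calT$ is negligible.
Then the closure $C$ of $\Phi(M)$ in $\calT$ is convex, and
$\Phi \colon M \sm \Phi\inv(E) \to C \sm E$ is an open surjection
with connected level sets.
\item
Suppose that $M$ is a dense open subset of a Hausdorff space $X$, that
$\Phi$ extends to a continuous proper map $\Psi \colon X \to \calT$,
and that $\Psi(X \sm M) \cap \Int \calT$ is negligible.
Then $\Psi(X)$ is convex and all the level sets of $\Psi$ are connected.
\end{enumerate}
\end{Theorem}

\begin{proof}
It is shown in \cite[\S 7]{BK}, from the local normal form, that every point
of $M$ lies in a good set. The action is free on a dense open set,
and $\Phi$ is a submersion there, so its image lies in no hyperplane.
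Now apply Theorem~\ref{main} to $\Phi$ and to $\Psi$.
\end{proof}

For example, if $n \geq 3$, then part (2) applies whenever $X$ is compact and
$X \sm M$ is countable, whatever $X$ looks like near these points.

\begin{Remark}
The restriction on $E$ is needed for moment maps too.
Take the covering $X' \to \calT'$ from the proof of Theorem~\ref{sharp}(1),
and pull back the standard symplectic form on $T^*T = \ft^* \times T$
to $X' \times T$. We get a connected symplectic manifold with a free $T$ action.
Its moment map is proper over $\calT'$, and its non-empty level sets
are disconnected.
\end{Remark}

\section{Earlier results}
\label{sec:earlier}

We close by describing the results that are nearest to ours.

\begin{itemize}

\item
The local-to-global method for moment maps is due to Condevaux, Dazord,
and Molino \cite{CDM}, and was developed by Hilgert, Neeb, and Plank \cite{HNP}.
Birtea, Ortega, and Ratiu \cite{BOR1,BOR2} treat closed maps,
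with values in dual Banach spaces or in length spaces.
Rump and Santoso \cite{RS} allow targets with an abstract convexity structure.
They obtain the convexity of the image without any hypothesis on level sets,
provided that a certain factor of the map is closed.
These principles all require local convexity and local openness at every point.
Theorems~\ref{main} and~\ref{criterion} do not, but they are
confined to targets in $\R^n$.

\item
The case $E = \{0\}$, $n \geq 3$, of Theorem~\ref{main}(b) was known for
certain homogeneous maps. Lerman \cite{L} proved convexity and connectedness
for the moment map on the symplectization of a compact connected contact
manifold, when zero is not in the image. Chiang and Karshon \cite{CK} gave a
topological version, for maps $(x,\lambda) \mapsto \lambda\varphi(x)$ with
$\varphi$ a nowhere vanishing map on a compact space.
They also treat contact moment maps that do vanish,
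and we do not claim to recover that result.

\item
Remark~\ref{subsets}, with no exceptional points, is Tietze's theorem on
local supporting planes \cite{T2}; see \cite{BZ} for a survey of such tests.
Exceptional sets have been studied for hypersurfaces and for functions.
Dmitriev \cite{D} considers embedded hypersurfaces in $\R^n$
that are locally convex outside a closed $\calH^{n-2}$-null set.
Tabor and Tabor \cite{TT} show that locally convex functions on $\R^m$ extend
across closed sets that are missed by a dense set of segments,
and in particular across closed $\calH^{m-1}$-null sets.
So the exponent in our threshold is the one familiar from those settings.
Negligibility adds to the condition of \cite{TT} the requirement that
the segments that miss $E$ form locally a connected family.

\item
Collapsing the components of level sets is an idea of \cite{CDM},
and Lemma~\ref{local}(1) is from \cite{BK}.
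Moving a segment until it touches the boundary, as in Lemma~\ref{closed},
is the classical approach to local support theorems.
The passage from a dense open set to all level sets, through preimages of balls,
is used in \cite{LMTW}.
The proofs in \cite{CDM,BK} look for a shortest path, and such a path may bend
over $E$. We use instead the connectedness of the set $Z$ of pairs
in Proposition~\ref{core}.

\item
We have shown that negligibility is necessary for removability
only within the class of Theorem~\ref{sharp}(1).
We do not give a description of all the closed removable sets.

\end{itemize}

\end{document}
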